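\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\fil}{fil}
\newcommand{\Mr}{\mathsf{Mr}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\dra}{\dashrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
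\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{Albanese schemes with modulus over a noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth proper scheme over a noetherian base, and let $D$ be a relative effective divisor whose support has geometrically reduced fibres. Over a perfect field, Russell constructed the Albanese variety of $X$ of modulus $D$ and determined its dual. We extend both results to all fields, all Dedekind schemes, and all regular two-dimensional schemes over $\mathbb Q$. This list is complete: over any other noetherian local ring there is a projective pair $(X,D)$ that has no Albanese scheme with modulus.

Over an arbitrary integral base the Albanese scheme exists after a blow-up. Under a condition on coherent cohomology it exists over any noetherian base and commutes with every base change.
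\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The generalized Jacobian of Rosenlicht and Serre \cite{Se} is universal for maps from a curve to commutative algebraic groups with bounded modulus. Russell \cite[Thm.~0.2]{Ru} proved that a smooth proper variety $X$ of any dimension over a perfect field carries such a universal map for every effective divisor $D$. He also described the dual of the universal group as a 1-motive built from divisors on $X$. We determine the bases over which this theorem holds.

Relative versions are known for curves, through the generalized Jacobians of Contou-Carr\`ere \cite{CC}. They are also known for $D=0$, under hypotheses on the Picard scheme, by Grothendieck \cite[Thm.~3.3]{FGA} and Laurent--Schr\"oer \cite{LS}. Two difficulties arise in the general case. First, the modulus of Kato and Russell \cite{KR} is defined by pole orders in characteristic $0$ and by Witt vectors in characteristic $p$. Second, the construction in \cite{Ru} uses the structure theory of algebraic groups, which is not available for group schemes.

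We define the modulus by a dilatation of $X\times X$, in the manner of Abbes and Saito \cite{AS}. This makes sense over any base and recovers the Kato--Russell modulus. We then construct the Albanese scheme from a birational group law, and deduce the duality from its universal property.

One would like an Albanese scheme over every base, compatible with every base change. Both demands fail. We find exactly the local rings over which existence always holds, and give a sufficient condition for base change.

\subsection{Leitfaden}

Let $S$ be a noetherian scheme. A \emph{pair} $(X,D)$ over $S$ consists of a smooth proper $S$-scheme $X$ with geometrically integral fibres and a divisor $D=\sum(r_i+1)E_i$ with $r_i\ge0$. Here the $E_i$ are relative effective Cartier divisors, and $E=\sum E_i$ has geometrically reduced fibres. Over a perfect field every effective divisor has this form. We put
\[ R=D-E,\qquad U=X\setminus E. \]
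An \emph{$S$-group} is a smooth separated commutative group scheme of finite presentation with connected fibres. Torsors are fppf sheaves.

\medskip
\textbf{Section 1} defines the category $\Mr(X,D)$ of morphisms of modulus $\le D$ from $U$ to torsors under $S$-groups. The condition is that $\varphi(y)-\varphi(x)$ extend from $U\times U$ to a certain smooth scheme $P$ with projections $p_1,p_2:P\to X$. Over a perfect field this is Russell's category (Prop.~\ref{compare}). A universal (that is, initial) object is written $U\to\Alb^{(1)}(X,D)$, and its group is written $\Alb^{(0)}(X,D)$.

\medskip
\textbf{Section 2} shows that the universal object exists over every field and commutes with base change there (Cor.~\ref{field}). It then constructs models.

\begin{theorem}\label{blowup}
Let $(X,D)$ be a pair over an integral noetherian scheme $S$ with function field $K$. There is a blow-up $S'\to S$ in a nonzero ideal such that $\Mr(X_{S'},D_{S'})$ has a universal object, which stays universal after every flat base change. Its group has generic fibre $\Alb^{(0)}(X_K,D_K)$, and its fibre at any $s\in S'$ is a quotient of $\Alb^{(0)}(X_s,D_s)$.
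\end{theorem}

Over a Dedekind base the method also allows bad reduction and an arbitrary divisor on the generic fibre (Cor.~\ref{bad}).

\medskip
\textbf{Section 3} proves the main theorem. For an $S$-scheme $T$, let $\sF_{X,D}(T)$ be the group of Cartier divisors $\delta$ on $X_T$ that are trivial on $U_T$ and satisfy $p_1^*\delta=p_2^*\delta$ on $P_T$.

\begin{theorem}\label{main}
Let $S$ be a regular integral scheme of dimension $\le2$ whose points of codimension $2$ have residue characteristic $0$; for instance, the spectrum of any field or Dedekind domain. For every pair $(X,D)$ over $S$, the category $\Mr(X,D)$ has a universal object. There is an exact sequence
\[ 0\to L\to\Alb^{(0)}(X,D)\to B\to0, \]
where $B=\Alb^{(0)}(X,0)$ is an abelian scheme and $L$ is flat and affine. This extension is dual to
\[ \big[\,\sF_{X,D}\times_{\Pic_{X/S}}B^\vee\longrightarrow B^\vee\,\big] \]
in the following sense. For every flat $S$-scheme $T$,
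\[ \Hom_T(L_T,\Gm)=\sF_{X,D}(T)\times_{\Pic_{X/S}(T)}B^\vee(T), \]
and push-out of the extension is the second projection.
\end{theorem}

For base change we use the following hypothesis on $X/S$:
\begin{itemize}
\item[$(*)$] $\Pic_{X/S}$ has an open subgroup $\Pic^0$ that is an abelian scheme.
\end{itemize}
For a prime $p$ put $R_j=\sum\lfloor r_i/p^j\rfloor E_i$. For $p=0$ put $R_0=R$ and $R_j=0$ for $j>0$.

\begin{theorem}\label{basechange}
Let $(X,D)$ be a pair over any noetherian scheme $S$. Assume $(*)$, that the $E_i$ are smooth over $S$, and that the fibres of $E$ have normal crossings. Assume that each $s\in S$, of residue characteristic $p\ge0$, satisfies one of the following:
\begin{itemize}
\item[(a)] $H^1(X_s,\sO)\to H^1(X_s,\sO(R_j))$ is surjective for all $j\ge0$;
\item[(b)] $R_1=0$, and every section of $\sO(R)/\sO$ on $X_s$ lifts to $X\otimes\sO_{S,s}$.
\end{itemize}
Then $\Mr(X,D)$ has a universal object that stays universal after every base change.
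\end{theorem}

Conditions $(*)$ and (a) hold for curves, for abelian schemes with ample $E_i$, and for complete intersections with $E_i$ cut out by hypersurfaces. If $S$ is integral of generic characteristic $0$, then $(*)$ and (b) hold on a dense open set. Thus, for a normal crossing modulus over a number field, Russell's Albanese variety is compatible with reduction at almost all primes.

\medskip
\textbf{Section 4} shows that the hypothesis on the local rings of $S$ in Theorem~\ref{main} is optimal.

\begin{theorem}\label{sharp}
For a noetherian local ring $\Lambda$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Mr(X,D)$ has a universal object for every pair over $\Lambda$;
\item[(ii)] the same holds for pairs with $X$ projective and $D$ a multiple of a smooth divisor;
\item[(iii)] $\Lambda$ is a field, a discrete valuation ring, or a regular local ring of dimension $2$ containing $\mathbb Q$.
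\end{itemize}
\end{theorem}

Base change fails for a suitable pair over every discrete valuation ring (Example~\ref{jump}).

\section{The modulus over a base}

We often use \emph{Weil's extension theorem} \cite[4.4, Thm.~1]{BLR}: over a normal noetherian base, a rational map from a smooth scheme to a smooth separated group scheme is a morphism if it is defined in codimension $\le1$ and on a dense open subset of each fibre.

\subsection{The dilatation}

The following is the logarithmic construction of \cite{AS}. R\"ulling and Saito \cite{RS} use its non-logarithmic counterpart to describe the ramification of reciprocity sheaves over a perfect field.

Let $X'\subset X$ be the complement of the locus where $E\to S$ is not smooth. The $E_i$ are disjoint on $X'$. Let $Q\to X'\times X'$ classify the isomorphisms $p_1^*\sO(E)\cong p_2^*\sO(E)$ that respect the canonical sections. In terms of local equations $t$ of $E$, it is given by $p_2^*t=u\,p_1^*t$ with $u$ invertible. The projection $p_1:Q\to X'$ is smooth, and the diagonal lifts to a section $\Delta$. The connected components of the fibres of $p_1$ that meet $\Delta$ form an open subscheme $Q^0$ \cite[IV, 15.6.5]{EGA}.

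\begin{definition}
Let $\mathcal J$ be the ideal of $\Delta$ in $Q^0$. Define $P$ to be the affine $Q^0$-scheme obtained by adjoining $\mathcal J/\rho$ to $\sO_{Q^0}$, where $\rho$ is a local equation of $p_1^*R$.
\end{definition}

We view functions on $X$ as functions on $P$ through $p_1$, and write $\partial=p_2^*-p_1^*$. Near a point of $E_i\cap X'$ choose \'etale coordinates $t,x_2,\dots,x_d$, and put $r=r_i$. Near $\Delta$, the functions $u-1,\partial x_2,\dots,\partial x_d$ generate $\mathcal J$ and are \'etale coordinates of $Q^0$ over $X'$. So $P$ has there the \'etale coordinates
\[ z_1=(u-1)/t^r,\qquad z_j=\partial x_j/t^r\quad(j\ge2). \]
If $r>0$, the fibres of $P$ over $E_i\cap X'$ are affine spaces with these coordinates. Consequently:
\begin{itemize}
\item $P$ is smooth over $X'$, and its formation commutes with base change;
\item $U\times U$ is the complement of $p_1^*E=p_2^*E$ and is dense in each fibre of $P\to S$;
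\item $\Delta$ and the exchange of the two factors lift to $P$;
\item $u\equiv1$ and $\partial g\equiv0$ modulo $t^r$, for all $g\in\sO_X$.
\end{itemize}

\subsection{Categories of maps to torsors}

A morphism $\varphi$ from $U$ to a torsor under an $S$-group $G$ gives a morphism $\Phi:U\times U\to G$, $\Phi(x,y)=\varphi(y)-\varphi(x)$. It is a \emph{cocycle}: $\Phi(x,y)+\Phi(y,z)=\Phi(x,z)$. As $U\to S$ is an fppf covering, every cocycle comes from a torsor and a map $\varphi$, unique up to unique isomorphism. We therefore work with cocycles.

\begin{definition}
We say that $\varphi$, or $\Phi$, has \emph{modulus $\le D$} if $\Phi$ extends to a morphism $P\to G$. The extension is unique and is again written $\Phi$. These $(G,\Phi)$ are the objects of $\Mr(X,D)$. A morphism $(G,\Phi)\to(H,\Psi)$ is a homomorphism $h$ with $h\Phi=\Psi$. Over an $S$-scheme $T$ we use the same definition with $P_T$.
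\end{definition}

\subsection{Comparison with the Kato--Russell modulus}

Fix a prime $p$, and let $W_m$ be the scheme over $\mathbb Z$ of $p$-typical Witt vectors of length $m$. Let $\fil_RW_m$ be the sheaf on $X$ of vectors $(f_0,\dots,f_{m-1})$ with $f_i\in\sO(R_{m-1-i})$. It is a sheaf of groups, since the Witt polynomials are isobaric. When $p=0$ we only allow $m=1$, with $W_1=\Ga$.

\begin{lemma}\label{witt}
If $w$ is a local section of $\fil_RW_m$, then $\partial w$ is regular on $P$.
\end{lemma}

\begin{proof}
We may assume $w=V^i[f]$, where $f=gt^{-e}$ with $g$ regular and $ep^{m-1-i}\le r$. Then $p_2^*f=g't^{-e}$ with $g'\equiv g \bmod t^r$. So the components $b_\nu$ of $[g']-[g]$ are divisible by $t^r$. The components of $\partial[f]$ are $t^{-ep^\nu}b_\nu$, and these are regular for $\nu\le m-1-i$.
\end{proof}

For the rest of this section, let $S=\Spec k$ with $k$ algebraically closed of characteristic $p\ge0$. Let $q$ be a generic point of $E$, with uniformizer $t$. Write $\fil_n$ for the stalk of $\fil_{nE}W_m$ at $q$. Put $\fil^F_n=\sum_\nu F^\nu\fil_n$ if $p>0$, and $\fil_n^F=\fil_n$ if $p=0$.

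We recall the modulus of $\varphi:U\to G$ from \cite[\S3]{KR}, \cite[Def.~3.11]{Ru}. Let $L$ be the affine part of $G$, and embed its unipotent part in a power of $W_m$. Write $\varphi=l+g$ with $l\in L(\sK_X)$ and $g\in G(\sO_{X,q})$. The modulus at $q$ is $\le r+1$ if and only if all unipotent coordinates of $l$ lie in $\fil^F_r$.

\begin{proposition}\label{compare}
The Kato--Russell modulus of $\varphi$ is $\le D$ if and only if $\Phi$ extends to $P$.
\end{proposition}

Both conditions can be checked over an algebraic closure, so the same holds over a perfect field.

\begin{proof}
Over each $q$ there is one generic point $\xi$ of $P\setminus(U\times U)$, and both projections send $\xi$ to $q$. By Weil's theorem, $\Phi$ extends if and only if $\partial l$ is regular at each $\xi$. For $f\in\sK_X^*$ the quotient $p_2^*f/f$ is a unit at $\xi$, so the toric part imposes no condition. It remains to prove, for $w\in W_m(\sK_X)$, that
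\begin{equation}\label{crit}
w\in\fil^F_r\iff\partial w\text{ is regular at }\xi .
\end{equation}
The implication $\Rightarrow$ follows from Lemma~\ref{witt}.

For the converse, shrink $X$ so that $E$ is smooth and irreducible and $w$ is regular on $U$. Then $\partial w$ is regular on $P$ by normality, and it vanishes on $\Delta$. Suppose $w\in\fil_n^F$ with $n>r$. We show that $w\in\fil^F_{n-1}$. Let $P^{(n)}$ be the dilatation formed with $n$ in place of $r$. The natural map $P^{(n)}\to P$ sends the divisor $t=0$ into $\Delta$, so $\partial w$ vanishes on this divisor.

We compute at its generic point. For $f\in\sK_X^*$ we have $p_2^*f=f(1+t^na)$, where $a$ modulo $t$ is the linear form obtained from $d\log f$ by substituting $z_1,z_2,\dots$ for $d\log t,dx_2,\dots$. If $p=0$ and $w$ has a pole of order exactly $n$, the coefficient of $z_1$ in $\partial w|_{t=0}$ is the residue class of $-nt^nw$. It is nonzero, a contradiction.

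Let $p>0$. All components of $[1+\epsilon]-[1]$ are congruent to $\epsilon$ modulo $\epsilon^2$, as one sees from ghost components over $\mathbb Z[\epsilon]/(\epsilon^2)$. Hence for $v=(f_i)\in\fil_n$,
\[ \partial v|_{t=0}=V^{m-1}\ell(v), \]
where $\ell(v)$ is the linear form obtained from $t^n\sum_if_i^{p^{m-1-i}-1}df_i$. Write $w=\sum F^\nu w_\nu$ with $w_\nu\in\fil_n$. Then $\sum\ell(w_\nu)^{p^\nu}=0$. The summands are homogeneous of distinct degrees, so every $\ell(w_\nu)$ is zero. By \cite[4.6]{KR} (see also \cite[Prop.~3.7]{Ru}), the map $w\mapsto\sum F^\nu\otimes\ell(w_\nu)$ is injective on $\fil^F_n/\fil^F_{n-1}$. Thus $w\in\fil^F_{n-1}$.
\end{proof}

\subsection{The Albanese over an algebraically closed field}

Let $\lambda:L\to C$ be a homomorphism, where $C=\Gm$ or $W_m$. A decomposition $\varphi=l+g$ exists near every point of $X$. The elements $\lambda(l)$ define a global section of $C(\sK_X)/C(\sO_X)$, the \emph{polar part} of $\lambda$.

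Suppose $\varphi$ has modulus $\le D$. For $C=\Gm$, the polar part lies in the lattice $\Gamma$ of divisors supported on $E$ and algebraically equivalent to zero. For $C=W_m$, it lies in the group $M_m(R)$ of sections that vanish on $U$ and belong to $\fil^F_{r_i}$ at the generic points of $E_i$. By \eqref{crit}, $Vw\in\fil_r^F$ if and only if $w\in\fil_r^F$. So taking the first component gives an exact sequence
\begin{equation}\label{devissage}
0\to M_{m-1}(R)\xrightarrow{\ V\ }M_m(R)\to M_1(R_{m-1}).
\end{equation}

\begin{theorem}[{Russell \cite[Thm.~3.18, Rmk.~2.18]{Ru}}]\label{russell}
Over $k$, the category $\Mr(X,D)$ has a universal object. Its group is generated by the image of $\Phi$ and has abelian quotient $\Alb(X)$. A homomorphism from its affine part to $\Gm$ or $W_m$ is determined by its polar part.
\end{theorem}

For $p>0$ the proof needs the finite generation of $M_m(R)$. In \cite[Prop.~3.15]{Ru} this is deduced by writing sections locally as elements of $\sum_\nu F^\nu\fil_RW_m$, which can fail at singular points of $E$. For example, let $p=2$ and $t=y^2-x^3$. The function $x/t^2=(y/xt)^2+1/(x^2t)$ lies in $\fil_1^F$ at the generic point of $E$. It has no such expression at the cusp, where $x$ is not a square on $E$. We therefore give a proof of the finiteness that covers all $E$.

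\begin{lemma}\label{finite}
For $p>0$, the $W(k)[F]$-module $M_m(R)$ is finitely generated.
\end{lemma}

\begin{proof}
The ring is noetherian, so by \eqref{devissage} we may assume $m=1$. Let $M^c\subset M_1(R)$ be the finite-dimensional space of elements with polar divisor $\le p^cR$. Let $c\ge1$ and $f\in M^c$. At $q$ write $f=\sum_{\nu\le b}g_\nu^{p^\nu}$ with $g_\nu\in t^{-r}\sO_q$. If $b>c$, then $g_b^p\in t^{-r}\sO_q$, and it can be absorbed into $g_{b-1}$. Therefore
\begin{equation}\label{top}
f\equiv g_q^{p^c}\mod t^{-p^{c-1}r}\sO_q
\end{equation}
for a unique $g_q\in t^{-r}\sO_q/t^{-\lfloor r/p\rfloor}\sO_q$. The semilinear map $f\mapsto(g_q)_q$ has kernel $M^{c-1}$.

Let $E_q$ be the closure of $q$. Suppose $g_q$ has pole order $\le e$, where $r/p<e\le r$, and put $R'=R-(r-e)E_q$. Then $g_q$ defines a rational section of $\sO(R')|_{E_q}$ whose $p^c$-th power is regular, being induced by $f$. So this section is regular on the normalization of $E_q$, and lies in a finite-dimensional space independent of $c$. Filtering by $e$, we see that $\dim M^c/M^{c-1}$ is bounded. The injections $F:M^c/M^{c-1}\to M^{c+1}/M^c$ are thus bijective for large $c$.
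\end{proof}

\section{Universal objects and their models}

\subsection{Generated objects}

For an object $(G,\Phi)$ let $\Phi_n:P^n\to G$ be the map $(y_i)\mapsto\sum\Phi(y_i)$. We call $(G,\Phi)$ \emph{generated} if $\Phi_n$ is dominant on every fibre for some $n\ge1$. Over a field, the closure of the image of $\Phi_n$ is a smooth connected subgroup for $n\ge\dim G$. So $(G,\Phi)$ is generated precisely when the image of $\Phi$ generates each geometric fibre.

\begin{lemma}\label{factor}
Let $(G,\Phi)$ be generated. There is a flat $S$-scheme $Z$ of finite presentation with the following property. Every object $(H,\Psi)$ over an $S$-scheme $T$ defines two morphisms $Z_T\rightrightarrows H$, compatibly with base change. They coincide if and only if there is a morphism $(G,\Phi)_T\to(H,\Psi)$, and that morphism is then unique.

In particular, if $S$ is integral with function field $K$ and $T$ is flat over $S$, then a morphism over $T_K$ extends uniquely over $T$.
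\end{lemma}

\begin{proof}
The flat locus $\Theta\subset P^n$ of $\Phi_n$ is dense in each fibre, by the fibrewise criterion of flatness. Two dense open subsets of a connected algebraic group add up to the whole group. So $\Phi_{2n}:\Theta^2\to G$ is faithfully flat. Take $Z=\Theta^2\times_G\Theta^2$ with the two morphisms induced by $\Psi_{2n}$.

If they coincide, descent gives a unique morphism of schemes $h$ with $h\Phi_{2n}=\Psi_{2n}$ on $\Theta^2$. By density this holds on $P^{2n}$. Restricting some arguments to $\Delta$, which is faithfully flat over $S$, gives $h\Phi_i=\Psi_i$ for all $i\le2n$. The cases $i=n,2n$ show that $h$ is additive, and the case $i=1$ gives $h\Phi=\Psi$. The converse is clear. For the last assertion, $Z_{T_K}$ is schematically dense in $Z_T$.
\end{proof}

\subsection{A fibrewise criterion}

\begin{proposition}\label{fibrewise}
Let $(G,\Phi)\in\Mr(X,D)$ be universal over $\overline{k(s)}$ for each $s\in S$. Then it is universal over every $S$-scheme $T$.
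\end{proposition}

\begin{proof}
By Theorem~\ref{russell} the object is generated. Let $(H,\Psi)$ be an object over $T$. We must prove the equality in Lemma~\ref{factor}, and may assume $T$ of finite type over $S$. It suffices to test it on the infinitesimal neighbourhoods of the points of $Z_T$ that are closed in their fibres over $S$. After a faithfully flat extension \cite[$0_{\rm III}$, 10.3.1]{EGA}, we may thus assume $T=\Spec\Lambda$, where $\Lambda$ is artinian local with residue field $k=\overline{k(s)}$.

We use induction on the length of $\Lambda$; length one is the hypothesis. Let $I\subset\Lambda$ be an ideal of length one, and let $h_0$ be the required morphism over $\Lambda/I$. For a flat $\Lambda$-scheme $Y$ and a morphism $g_0:Y_{\Lambda/I}\to H$, the local lifts of $g_0$ to $Y$ form a torsor on $Y_k$ under the vector group $\Lie(H_k)\otimes I$. This torsor is compatible with pull-back in $Y$ and is additive in $g_0$.

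Since $h_0$ is a homomorphism, its torsor of lifts is therefore a commutative extension
\[ 0\to\Lie(H_k)\otimes I\to\widetilde G\to G_k\to0 . \]
The lift $\Psi$ of $h_0\Phi$ defines a morphism $\widetilde\Phi:P_k\to\widetilde G$ above $\Phi_k$. It is a cocycle because $\Phi$ and $\Psi$ are. Universality over $k$ gives a homomorphism $G_k\to\widetilde G$ taking $\Phi_k$ to $\widetilde\Phi$, and by uniqueness it is a section. This section is a lift of $h_0$ to a homomorphism $h$ with $h\Phi=\Psi$.
\end{proof}

\begin{corollary}\label{field}
For a pair over any field $K$ there is a generated universal object, and it is universal over every $K$-scheme.
\end{corollary}

\begin{proof}
The universal object over $\overline K$ is defined over a finite extension $K'$. By Proposition~\ref{fibrewise} it is universal over every $K'$-algebra. So it carries a descent datum over $K'\otimes_KK'$. The datum is effective because algebraic groups are quasi-projective.
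\end{proof}

\subsection{Construction of models}

Neither Lemma~\ref{factor} nor the next theorem uses the properness of $X$. Step~2 below is a geometric form of an argument of Hrushovski and Rideau-Kikuchi on stably dominated subgroups of commutative groups \cite[\S5]{HR}. Halevi \cite{Ha} passes from such subgroups to group schemes through birational group laws, as we do in Step~3.

\begin{theorem}\label{model}
Let $S$ be integral with function field $K$, and let $(G,\Phi)$ be a generated object over $K$. Then it extends to a generated object over some blow-up of $S$ in a nonzero ideal.
\end{theorem}

\begin{proof}
We first work over a valuation ring $\fo$ of $K$ with a centre on $S$. A \emph{model} will mean a smooth separated $\fo$-scheme $Y$ of finite presentation with geometrically integral fibres. Let $\fo_Y$ be its local ring at the generic point of the closed fibre. It is a valuation ring of $K(Y)$, being essentially \'etale over a Gauss valuation ring.

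Call a rational map $Y_K\dra Y'_K$ \emph{$\fo$-dominant} if it is defined at the generic point of the closed fibre of $Y$ and sends it to that of $Y'$. Such a map is flat at this point. So the condition is equivalent to dominance together with $\fo_Y\cap K(Y')=\fo_{Y'}$. We obtain three rules:
\begin{itemize}
\item products and composites of $\fo$-dominant maps are $\fo$-dominant;
\item if $f$ and $g\circ f$ are $\fo$-dominant, so is $g$;
\item a birational $\fo$-dominant map is an isomorphism between open subschemes that are dense in every fibre.
\end{itemize}
Choose $n_0$ such that $\Phi_{n_0}$ is dominant over $K$.

\medskip
\textbf{Step 1:} \emph{For $n\ge n_0$ there is a model $Y_n$ with function field $K(G)$ such that $\Phi_n:P^n\dra Y_n$ is $\fo$-dominant.}

Let $\Spec C\subset P^n$ be an affine neighbourhood of the generic point $\xi$ of the closed fibre. Put $O=\fo_{P^n}\cap K(G)$. The subring $C\cdot O$ of $\fo_{P^n}$ is flat and of finite type over the valuation ring $O$. A flat algebra of finite type over a domain is finitely presented \cite[I, 3.4.7]{RG}. By passage to the limit, there are a finitely generated $\fo$-subalgebra $O'\subset O$ with fraction field $K(G)$, and an $O'$-flat quotient $C'$ of $C\otimes_\fo O'$, such that $C'\otimes_{O'}O=C\cdot O$. Flatness gives $C'=C\cdot O'$.

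Both $C$ and $C'$ are finitely generated over $\fo$ and have $\fo_{P^n}$ as a localization. So a neighbourhood of $\xi$ maps flatly to $\Spec O'$. Let $Y_n$ be its image, which is open. By faithfully flat descent \cite[IV, 17.7.7]{EGA}, $Y_n$ is smooth with geometrically integral fibres.

\medskip
\textbf{Step 2:} \emph{The models stabilize and carry a birational group law.}

Let $n>\max(n_0,\dim G)$. We claim that
\begin{equation}\label{indep}
(\Phi_n,\mathrm{pr}_n):P^n\dra Y_n\times P\quad\text{is $\fo$-dominant.}
\end{equation}
Let $\kappa$ be the residue field of $\fo$. Let $(y_1,\dots,y_n)$ be the generic point of $P^n_\kappa$, and let $w$ be its image in $Y_n$. The transcendence degree of $\kappa(w,y_1,\dots,y_i)$ over $\kappa(y_1,\dots,y_i)$ decreases weakly from $\dim G$ to $0$ as $i$ goes from $0$ to $n$. Hence it takes the same value at some $i-1$ and $i$. For this $i$ the fields $\kappa(y_i)$ and $\kappa(w)$ are algebraically independent. Since $\Phi_n$ is symmetric, the same is true for $i=n$. This proves \eqref{indep}.

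By the second rule, $(w,y)\mapsto w-\Phi(y)$ is an $\fo$-dominant map $Y_n\times P\dra Y_{n-1}$. The exchange of factors on $P$ changes the sign of $\Phi$, so the same holds for $w+\Phi(y)$. Composing with $\Phi_n\times\mathrm{id}$ shows that we may take $Y_{n+1}=Y_{n-1}$. Thus $Y_n$ is a fixed model $Y$ for all large even $n$.

By \eqref{indep} and the second rule, the map
\[ Y_{i-1}\times P\dra Y_i\times P,\qquad(w,y)\mapsto(w+\Phi(y),y) \]
is $\fo$-dominant for large $i$. Fix a large even $n$ and iterate this for $n<i\le2n$. We find that $(w,y)\mapsto(w+\Phi_n(y),\Phi_n(y))$ is an $\fo$-dominant map $Y\times P^n\dra Y\times Y$. Hence $(w,w')\mapsto(w+w',w')$ is $\fo$-dominant on $Y\times Y$, and by symmetry so is $(w,w')\mapsto(w,w+w')$. By the third rule, the addition of $G$ is an $\fo$-birational group law on $Y$.

\medskip
\textbf{Step 3:} \emph{The object extends over $\fo$.}

By the theorem of Weil and Artin \cite[6.6, Thm.~1]{BLR}, a birational group law on a smooth separated faithfully flat scheme of finite presentation comes from a unique smooth separated group scheme of finite presentation, birational to it on every fibre. We obtain an $\fo$-group $\mathcal G$ with generic fibre $G$.

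The maps $\Phi_n$ and $\Phi_{n+2}$ to $\mathcal G$ are defined on dense open subsets of all fibres. So is their difference
\[ P^{n+2}\dra\mathcal G,\qquad(y_i)\mapsto\Phi(y_{n+1})+\Phi(y_{n+2}), \]
which is also defined on the whole generic fibre. These data descend to a finitely generated normal subring of $\fo$. By Weil's extension theorem the difference is a morphism. Restrict all arguments but the last to $\Delta$ and apply faithfully flat descent. This shows that $\Phi$ extends to $P\to\mathcal G$. The extension is generated, since $\Phi_n$ is $\fo$-dominant.

\medskip
\textbf{Step 4:} \emph{Gluing.}

Cover $S$ by finitely many affine opens $\Spec\Lambda$. For each valuation ring $\fo\supset\Lambda$ of $K$, the generated extension descends to a subring $\Lambda[a_1/a_0,\dots,a_l/a_0]$ of $\fo$, with $a_i\in\Lambda$. By quasi-compactness of the Riemann--Zariski space, finitely many of these subrings suffice for every $\fo$ to contain one of them. Extend each of the corresponding ideals $(a_0,\dots,a_l)$ to $S$, and let $S'$ be the blow-up of their product.

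Every point of $S'$ is the centre of a valuation ring of $K$. It therefore has a neighbourhood mapping to the spectrum of one of the chosen subrings. So generated extensions exist locally on $S'$. They are unique by Lemma~\ref{factor}, and hence they glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Apply Theorem~\ref{model} to the object of Corollary~\ref{field}. By that corollary and Lemma~\ref{factor}, the extension is universal over every flat $S'$-scheme. Each fibre is a generated object, hence a quotient of the universal object over the residue field.
\end{proof}

\begin{corollary}\label{bad}
Let $S$ be the spectrum of a field or a connected Dedekind scheme, with function field $K$. Let $X_K$ be smooth, proper and geometrically integral, and let $D_K$ be any effective divisor on it. Let $\mathcal U$ be a smooth separated $S$-scheme of finite type with geometrically integral fibres and generic fibre $X_K\setminus D_K$. Among the maps from $\mathcal U$ to torsors under $S$-groups whose Kato--Russell modulus over $\overline K$ is $\le D_{\overline K}$, there is a universal one.
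\end{corollary}

\begin{proof}
First work over $K$. By Proposition~\ref{compare} over $\overline K$, the class of cocycles in question is stable under products and under passage to the generated subgroup. Each generated member becomes over $\overline K$ a quotient of $\Alb^{(0)}(X_{\overline K},D_{\overline K})$. Choose one, $(G,\Phi)$, whose kernel is minimal as a closed subscheme. For any other member $(H,\Psi)$, the subgroup of $G\times H$ generated by $(\Phi,\Psi)$ has the same kernel. It is therefore the graph of a homomorphism, and $(G,\Phi)$ is universal over $K$.

Now apply Theorem~\ref{model} and Lemma~\ref{factor} with $(\mathcal U,0)$ in place of $(X,D)$. The blow-up is an isomorphism.
\end{proof}

\section{Albanese schemes with modulus}

\subsection{Prescribed polar parts}

The functor $\Pic_{X/S}$ is a separated algebraic space \cite[8.3, 8.4]{BLR}. So under $(*)$ the subgroup $\Pic^0$ is both open and closed. It is standard that $(*)$ holds over a reduced $\mathbb Q$-scheme, where the Picard varieties of the fibres are smooth of locally constant dimension (see \cite[5.20, 5.21]{Kl} and \cite[I, 1.9]{FC}).

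In this subsection we assume $(*)$, and let $B$ be the dual of $\Pic^0$. The Poincar\'e bundle defines a cocycle $\Phi_B:X\times X\to B$. We also assume that $S=\Spec\Lambda$ is strictly henselian, with residue characteristic $p\ge0$. Choose $x_0\in U(S)$ and put $\beta=\Phi_B(x_0,\cdot)$.

\begin{lemma}\label{pic}
For every finite $\Lambda$-module $N$ we have $H^1(X,\sO\otimes N)=H^1(X,\sO)\otimes N$. The maps $H^1(X,W_m\sO)\to H^1(X,W_{m-1}\sO)$ are surjective. Every $W_m$-torsor on $X$ is the pull-back by $\beta$ of an extension of $B$ by $W_m$.
\end{lemma}

\begin{proof}
For a finite augmented algebra $\Lambda'=\Lambda\oplus I$ with $I$ nilpotent,
\[ H^1(X,1+\sO\otimes I)=\ker\big(\Pic^0(\Lambda')\to\Pic^0(\Lambda)\big). \]
Taking $I=N$ of square zero gives the first assertion.

Now take $\Lambda'=\Lambda[z]/(z^{n+1})$ with $n=p^{m-1}$, or $n=1$ if $p=0$. Then $1+\sO\otimes I$ is the group of big Witt vectors of length $n$. It has a split projection onto $W_m$, compatible with truncation. The second assertion follows from the smoothness of $\Pic^0$. By the Barsotti--Weil formula \cite[III.18]{Oo}, an element of $\Pic^0(\Lambda')$ is an extension of $B_{\Lambda'}$ by $\Gm$. For the third assertion, take its Weil restriction to $\Lambda$, pull it back to $B$, and push it out to $W_m$.
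\end{proof}

Put $\sM_m(R)=\fil_RW_m/W_m\sO_X$ and $N_j=H^0(X,\sO(R_j)/\sO)$.

\begin{construction}\label{constr}
Suppose given finitely many divisors $\gamma_a\in\sF_{X,D}(S)$ with classes in $\Pic^0$, and finitely many sections $\sigma_\alpha\in H^0(X,\sM_{m_\alpha}(R))$. Each of them defines a torsor on $X$ with a section over $U$. By the Barsotti--Weil formula and Lemma~\ref{pic}, each torsor comes from an extension of $B$. The fibre product of these extensions is an $S$-group
\[ 0\to\prod_a\Gm\times\prod_\alpha W_{m_\alpha}\to G\to B\to0 . \]
The sections give a lift $\varphi:U\to G$ of $\beta$ with the prescribed polar parts. Its cocycle $\Phi$ is a section over $U\times U$ of the torsor $\Phi_B^*G$ on $P$. The polar parts of this section are $\partial\gamma_a$ and $\partial\sigma_\alpha$. They vanish, by the definition of $\sF_{X,D}$ and by Lemma~\ref{witt}. Thus $(G,\Phi)\in\Mr(X,D)$.
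\end{construction}

Let $f_\alpha\in N_{m_\alpha-1}$ be the first component of $\sigma_\alpha$. Over a field we call $(f_\alpha,m_\alpha)$ \emph{adapted} if, for every $j\ge0$, the elements $F^\nu f_\alpha$ with $0\le\nu<m_\alpha-j$ form a basis of $N_j$. When $R_1=0$, this says that all $m_\alpha=1$ and that the $f_\alpha$ form a basis of $N_0$.

\begin{lemma}\label{recognize}
Let $\Lambda=k$ be an algebraically closed field. Suppose that the $\gamma_a$ form a basis of $\Gamma$ and that $(f_\alpha,m_\alpha)$ is adapted. If $p>0$, suppose also that $E$ has simple normal crossings and that $H^1(\sO)\to H^1(\sO(R_j))$ is surjective for $j\ge1$. Then $(G,\Phi)$ is universal.
\end{lemma}

\begin{proof}
Let $h:\Alb^{(0)}(X,D)\to G$ be the canonical homomorphism. It is an isomorphism on abelian quotients. By the last assertion of Theorem~\ref{russell}, it is an isomorphism on tori, and for $p=0$ on vector groups. It remains to treat the map of unipotent parts $h_u:L_u\to\prod W_{m_\alpha}$ for $p>0$.

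\emph{Surjectivity.} The $f_\alpha$ are independent over $k[F]$. Indeed, after dividing by a power of $F$, a nontrivial relation would express a nonzero $k$-linear combination of the $f_\alpha$ as $Fg$. Then $g\in N_1$, which contradicts adaptedness. So $L_u\to\prod_\alpha\Ga$ is surjective. The kernel of $\prod W_{m_\alpha}\to\prod\Ga$ is the image of the nilpotent endomorphism $p$. Hence $h_u$ is surjective.

\emph{Injectivity.} We first show that $M_1(R_j)=k[F]N_j$ for all $j$. Let $f\in M_1(R_j)$ have polar divisor $\le p^cR_j$ with $c\ge1$, and define $g_q$ as in \eqref{top}. At a closed point choose coordinates $x_i$ in which $E$ is a union of coordinate hyperplanes. Every rational function is uniquely a sum $\sum x^ev_e^{p^c}$ over exponents $0\le e_i<p^c$. The operator $\pi$ that extracts $v_0$ maps $\sO(Z)$ into $\sO(\lfloor Z/p^c\rfloor)$ for every divisor $Z$ supported on $E$, and likewise at the generic points $q$. Hence $\pi(f)\in\sO(R_j)$, and $\pi(f)$ represents $g_q$ at each such $q$.

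The $g_q$ therefore form a global section of $\sO(R_j)/\sO(R_{j+1})$. The obstruction to lifting it to $N_j$ lies in the kernel of $H^1(\sO(R_{j+1})/\sO)\to H^2(\sO)$, which is zero by hypothesis. If $g$ is a lift, then $f-F^cg$ has polar divisor $\le p^{c-1}R_j$. Induction on $c$ proves the claim.

In particular, $M_1(R_{m-1})$ is generated by the $f_\alpha$ with $m_\alpha\ge m$. Given an element of $M_m(R)$, we can subtract a $W(k)[F]$-combination of the truncations of these $\sigma_\alpha$ so that its first component vanishes. By \eqref{devissage} and induction on $m$, every element of $M_m(R)$ is the polar part of a homomorphism that factors through $h_u$. By Theorem~\ref{russell}, every homomorphism $L_u\to W_m$ factors through $h_u$. Since $L_u$ embeds in a power of some $W_m$, the kernel of $h_u$ is trivial.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{purity}
Let $\Lambda$ be a regular local $\mathbb Q$-algebra of dimension $2$, and let $A,H$ be $\Lambda$-groups. Every homomorphism $h:A\to H$ over the punctured spectrum extends uniquely over $\Lambda$.
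\end{lemma}

\begin{proof}
By normality, $\Lie(h)$ extends over $\Lambda$. Through the exponential it defines a homomorphism $\hat h$ between the completions along the zero sections. Over the fraction field, $\hat h$ is the completion of $h$.

Let $O$ be the local ring of $A$ at the origin of the closed fibre. Its completion $\Lambda[[z_1,\dots,z_n]]$ along the zero section is faithfully flat over $O$. Let $c$ be a function on an affine neighbourhood of the zero section of $H$, and write $h^*c=a/b$ with $a,b\in O$. Then $a=b\,\hat h^*c$ in the completion, so $a\in bO$. Thus $h$ is defined at the origin of the closed fibre, and Weil's theorem applies.
\end{proof}

\begin{proposition}\label{dimtwo}
Let $\Lambda$ be a regular local $\mathbb Q$-algebra of dimension $2$, and let $(X,D)$ be a pair over $\Lambda$. The universal object $A^\circ$ over the punctured spectrum extends to a universal object over $\Lambda$. Its group is an extension of the dual $B$ of $\Pic^0$ by a smooth affine group.
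\end{proposition}

\begin{proof}
The punctured spectrum is a Dedekind scheme, so $A^\circ$ exists and is generated, by Theorem~\ref{model} and Lemma~\ref{factor}.

First let $\Lambda$ be strictly henselian. The scheme $X$ is regular, so the irreducible components of $E$ are relative Cartier divisors. Each has a section through its smooth locus, and therefore has a geometrically irreducible generic fibre. These components lie in $\sF_{X,D}(\Lambda)$, as one checks on the generic fibre. Since $\Pic^0$ is open and closed, their combinations with class in $\Pic^0$ form the lattice $\Gamma$ of the geometric generic fibre.

The sheaf $\sO(R)/\sO$ is flat over $\Lambda$. Hence $N_0$ is the kernel of a map of finite free modules, and is free because $\Lambda$ has global dimension $2$. Apply Construction~\ref{constr} to bases of $\Gamma$ and $N_0$. The resulting object $G$ has universal generic fibre, by Lemma~\ref{recognize} and Proposition~\ref{fibrewise}.

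Let $s$ be a geometric point above a prime of height one. The $\gamma_a$ remain independent on $X_s$, because $E_s$ is reduced. So do the $\sigma_\alpha$, because $\sO(R)/\sO$ is flat and the base is a discrete valuation ring there. The subgroup of $G_s$ generated by $\Phi$ surjects onto $B_s$. If it were a proper subgroup, some homomorphism from $G_s$ to $\Gm$ or $\Ga$ would be nontrivial on the affine part and constant on $\varphi(U_s)$. Its polar part would give a relation among the $\gamma_a$ or among the $\sigma_\alpha$. So $G$ is generated over the punctured spectrum. By Lemma~\ref{factor} it agrees there with $A^\circ$.

For general $\Lambda$, descent shows that $\pi:A^\circ\to B^\circ$ is affine, where $\iota:B^\circ\hookrightarrow B$ is the complement of the closed fibre. Put $A=\Spec_B(\iota_*\pi_*\sO_{A^\circ})$. Its base change to the strict henselization is $G$, since $G$ is normal and affine over $B$, and its closed fibre has codimension $2$. Hence $A$ is smooth of finite type with connected fibres. The group structure and $\Phi$ extend by normality, because $A$ is affine over $B$. Universality follows from Lemma~\ref{purity}.
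\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: existence and structure]
The blow-up of Theorem~\ref{blowup} is an isomorphism over an open set $S^\circ$ whose complement is a finite set of points of codimension $2$. At each of these points, spread out the object of Proposition~\ref{dimtwo} and glue it to the object over $S^\circ$. This gives $(A,\Phi)$ over $S$. It is universal by Lemma~\ref{purity}. Its localizations are universal too, so at every point of codimension $2$ it is described by Proposition~\ref{dimtwo}.

Let $(B,\Phi_B)$ be the object obtained for $D=0$. It is generated by the proper scheme $X\times X$, so $B$ is an abelian scheme. The homomorphism $A\to B$ is surjective on fibres, hence faithfully flat. So its kernel $L$ is flat. Affineness of $L$ can be checked over the local rings of $S$. At the generic point it follows from Theorem~\ref{russell} and Corollary~\ref{field}, and in codimension $2$ from Proposition~\ref{dimtwo}. Over a discrete valuation ring, a flat separated group scheme of finite type with affine generic fibre is affine \cite[Prop.~2.3.1]{An}.
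\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{main}: duality]
Pull-back along the Albanese map defines $B^\vee\to\Pic_{X/S}$. Let $T$ be flat over $S$. For $b\in B^\vee(T)$ let $G_b$ be the corresponding extension of $B_T$ by $\Gm$; it has no nontrivial automorphisms. The characters of $L_T$ with push-out $b$ correspond to the homomorphisms $A_T\to G_b$ over $B_T$.

These in turn correspond to the cocycles $\Psi:P_T\to G_b$ that lift $\Phi_B$. Over $S^\circ$ this follows from Theorem~\ref{blowup}. A homomorphism given over $S^\circ$ extends uniquely, because $G_b$ is affine over $B_T$ and functions on a flat $S$-scheme extend uniquely across the preimage of $S\setminus S^\circ$.

It remains to identify such cocycles with the elements of $\sF_{X,D}(T)$ whose class is the image of $b$. We may work \'etale locally on $T$. Choose $x_0\in U(T)$ and put $\beta=\Phi_B(x_0,\cdot)$. A cocycle on $U_T\times U_T$ lifting $\Phi_B$ is the same as a section $\psi$ of $\beta^*G_b$ over $U_T$, up to $\Gm(T)$. Locally on $T$, this is the same as its divisor $\delta$, which is trivial on $U_T$ and has class $\beta^*b$. The divisor does not depend on $x_0$. As a rational section of $\Phi_B^*G_b$ on $P_T$, the cocycle has divisor $p_2^*\delta-p_1^*\delta$. So it extends to $P_T$ exactly when $\delta\in\sF_{X,D}(T)$.
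\end{proof}

Over a perfect field, comparison with \cite[Thm.~0.2]{Ru} shows that Russell's formal group $\sF^{0,\mathrm{red}}_{X,D}$ is $\sF_{X,D}\times_{\Pic_X}B^\vee$. This describes it by one formula in all characteristics.

\subsection{Base change}

\begin{proof}[Proof of Theorem~\ref{basechange}]
It suffices to construct, over an \'etale neighbourhood of each $s\in S$, an object that is affine over the dual $B$ of $\Pic^0$ and universal on all geometric fibres. Proposition~\ref{fibrewise} then supplies a descent datum, which is effective by affineness. It also gives the assertion on base change.

Let $(\Lambda,\fm,\kappa)$ be the strict henselization at $s$. We work over $\Lambda$.

\medskip
\textbf{Step 1:} \emph{Each $N_j$ is free and commutes with base change.}

By cohomology and base change, it suffices to lift the sections of $\sO(R_j)/\sO$ from $X_\kappa$ to $X$. In case (b) this is the hypothesis.

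In case (a), the map $H^1(\sO\otimes N)\to H^1(\sO(R_j)\otimes N)$ is surjective for every finite module $N$. For $N$ of finite length this follows by induction, since the source is right exact in $N$ by Lemma~\ref{pic}. The general case follows from the theorem on formal functions. Thus
\begin{equation}\label{inj}
H^1\big((\sO(R_j)/\sO)\otimes N\big)\hookrightarrow H^2(\sO\otimes N).
\end{equation}
The obstruction to our lifting lies on the left, for $N=\fm$. Up to sign, its image is the obstruction to lifting a class in $H^1(X_\kappa,\sO)$. This vanishes by Lemma~\ref{pic}.

\medskip
\textbf{Step 2:} \emph{Choice of polar parts.}

Write $\bar N_j=N_j\otimes\kappa$. Frobenius preserves linear independence in these spaces and maps $\bar N_{j+1}$ into $\bar N_j$. Moreover,
\[ \bar N_{j+1}\cap\kappa F\bar N_{j+1}=\kappa F\bar N_{j+2}. \]
These statements can be checked over $\bar\kappa$, by comparing pole orders. So we obtain an adapted family by descending induction on $j$: the $f_\alpha$ with $m_\alpha=j+1$ are chosen to lift a basis of $\bar N_j/(\bar N_{j+1}+\kappa F\bar N_{j+1})$.

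Lift $f_\alpha$ to $N_{m_\alpha-1}$. Then lift it successively to a section $\sigma_\alpha$ of $\sM_{m_\alpha}(R)$ through the exact sequences
\[ 0\to\sO(R_j)/\sO\xrightarrow{V^{m-1}}\sM_m(R_j)\to\sM_{m-1}(R_{j+1})\to0 . \]
This is needed only in case (a). There \eqref{inj} identifies the obstruction with the obstruction to lifting a class in $H^1(W_{m-1}\sO)$ to $H^1(W_m\sO)$, which vanishes by Lemma~\ref{pic}.

For $\nu<m_\alpha-j$, the $\nu$-th ghost component of $\sigma_\alpha$ lies in $N_j$ and reduces to $F^\nu f_\alpha$. Hence these ghost components form a basis of $N_j$.

The connected components of the $E_i$ have geometrically irreducible fibres. Let $(\gamma_a)$ be a basis of the lattice of their combinations with class in $\Pic^0$. Let $(G,\Phi)$ be given by Construction~\ref{constr}.

\medskip
\textbf{Step 3:} \emph{The fibres are universal.}

Spread everything out to a connected \'etale neighbourhood of $s$. Shrink it so that the bases of Step~2 remain bases after every base change, and so that all primes $\le\max r_i$ other than $p$ are invertible. In case (a) we may also assume that the surjectivity in (a), for the fixed divisors $R_j$, holds on every fibre. Indeed it holds over $\Lambda$ by Step~1, and $H^1(\sO(R_j))$ commutes with base change near $s$, since it surjects onto $H^1(X_\kappa,\sO(R_j))$.

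As $\Pic^0$ is open and closed, the $\gamma_a$ form a basis of $\Gamma$ on each geometric fibre. On a fibre of characteristic $p$, Lemma~\ref{recognize} applies directly. Any other fibre has characteristic $0$ or greater than $\max r_i$. There the ghost map identifies $W_{m_\alpha}$ with $\Ga^{m_\alpha}$, and the resulting polar parts form a basis of $N_0$. So Lemma~\ref{recognize} applies again.
\end{proof}

\section{Bases without Albanese schemes}

Let $(\Lambda,\fm,\kappa)$ be a noetherian local ring. Let $Y$ be a smooth projective curve over $\Lambda$ with geometrically connected fibres and a section $y_0$. For a vector bundle $\sE$ on $Y$ put
\[ X=\operatorname{Proj}\Sym(\sE\oplus\sO_Y),\qquad U=\Spec_Y\Sym\sE,\qquad D=(q+1)E, \]
where $E$ is the hyperplane at infinity and $q\ge1$.

Suppose that $(A,\Phi)$ is universal. Put $\varphi=\Phi(x_0,\cdot)$, where $x_0$ is the point of the zero section above $y_0$. For $1\le n\le q$, a section $f$ of $\Sym^n\sE$ is a function on $U$, and it has modulus $\le D$ by Lemma~\ref{witt}. So $f=h_f\circ\varphi$ for a unique homomorphism $h_f:A\to\Ga$. By uniqueness, $f\mapsto h_f$ is $\Lambda$-linear.

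Let $\omega_A$ be the free module of invariant differentials of $A$. Pulling back by $\varphi$ to $\Omega_{U/Y}$ and restricting to the zero section gives a linear map $\rho:\omega_A\to H^0(Y,\sE)$. It satisfies
\begin{equation}\label{retract}
\rho(dh_f)=f\qquad\text{for }f\in H^0(Y,\sE).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The implication (iii)$\Rightarrow$(i) is part of Theorem~\ref{main}, and (i)$\Rightarrow$(ii) is trivial. Assume (ii).

\medskip
\textbf{Step 1:} \emph{$\Lambda$ is regular of dimension $\le2$.}

Let $a_1,\dots,a_n$ generate $\fm$. Take $Y=\mathbb P^1$, $q=1$, and the extension
\[ 0\to\sO(-2)\to\sE\to\sO^n\to0 \]
with class $(a_1,\dots,a_n)\in H^1(\sO(-2))^n=\Lambda^n$. Its cohomology gives an exact sequence
\[ 0\to H^0(\sE)\to\Lambda^n\to\Lambda\to\kappa\to0 . \]
By \eqref{retract}, $H^0(\sE)$ is a direct summand of $\omega_A$, hence free. So $\kappa$ has projective dimension $\le2$. The claim follows from the Auslander--Buchsbaum--Serre theorem.

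\medskip
\textbf{Step 2:} \emph{If $\dim\Lambda=2$, then $\kappa$ has characteristic $0$.}

Suppose that $\fm=(a,b)$ and that $\kappa$ has characteristic $p>0$. Let $Y$ be a smooth plane quartic with a section: take $x^4+y^4=z^4$ if $p\ne2$, and $x^3y+y^3z+z^3x=0$ if $p=2$. Then $H^0(\sO(y_0))=\Lambda$. Choose $e\in H^1(\omega_Y(-y_0))$ mapping to $1\in H^1(\omega_Y)=\Lambda$. Let
\[ 0\to\omega_Y\to\sE\to\sO(y_0)^2\to0 \]
be the extension with class $(ae,be)$. Take $q=p^j>4$.

The image of $H^0(\sE)$ in $\Lambda^2$ is the kernel of $(a,b)$, which is free with generator $(b,-a)$. Choose $f\in H^0(\sE)$ mapping to this generator. Then $f\notin\fm H^0(\sE)$. The restriction of $f$ to $Y_\kappa$ lies in $H^0(Y_\kappa,\omega)=H^0(\omega_Y)\otimes\kappa$. After changing $f$ by a section of $\omega_Y$, we may assume that $f$ vanishes on $Y_\kappa$.

On $Y_\kappa$ the bundle $\Sym^q\sE$ is a sum of line bundles of degree $\ge q>4=\deg\omega$. Its $H^1$ vanishes, so its $H^0$ commutes with base change. Therefore
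\[ f^q\in\fm H^0(\Sym^q\sE), \]
and $h_{f^q}$ vanishes on $A_\kappa$.

By Lemma~\ref{witt}, the Teichm\"uller vector $[f]:U\to W_{j+1}$ has modulus $\le D$. It thus comes from a homomorphism $(c_0,\dots,c_j):A\to W_{j+1}$. Compare the first and the last ghost components. By uniqueness,
\[ c_0=h_f,\qquad c_0^q+pc_1^{q/p}+\dots+p^jc_j=h_{f^q}. \]
Hence $h_f^{\,q}=0$ on $A_\kappa$. Since $A_\kappa$ is reduced, $h_f$ vanishes on it, and so $dh_f\in\fm\omega_A$. Now \eqref{retract} gives $f\in\fm H^0(\sE)$, a contradiction.
\end{proof}

\begin{example}\label{jump}
Let $\Lambda$ be a discrete valuation ring. Take the pair of Step~1 with $n=1$ and $a_1$ a uniformizer. Then $\sE$ is $\sO(-1)^2$ on the generic fibre and $\sO(-2)\oplus\sO$ on the closed fibre. On both fibres $\Pic^0=0$, $\Gamma=0$, $R_1=0$ and $N_0=H^0(\sE)$. By Lemma~\ref{recognize}, the Albanese of modulus $2E$ is trivial on the generic fibre and is $\Ga$ on the closed fibre. So $\Alb^{(0)}(X,2E)$ is the trivial $\Lambda$-group, and its formation does not commute with reduction.
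\end{example}

\end{document}
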